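# Dependent Types and Univalence in a Quantitative Type Theory for Metric Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** In quantitative logic, two terms are equal to the degree that they are close. This paper extends that reading of equality to dependent types, including equality between types.

We construct a model of a graded Martin-Löf type theory in which types may depend on metric spaces. It has Π-, Σ- and identity types at all types, the Kantorovich monad with its induction principle, and a universe. The universe is univalent in a quantitative sense: its identity type is the type of approximate equivalences, each weighted by its error. Banach's fixed point principle holds at the universe and solves guarded type equations of any variance. On simple types, the model agrees with the semantics of Bacci and Møgelberg's calculus and logic.

As applications, we recover the Gromov–Hausdorff distance as the truth value of a type of equivalences, and we bound the change in process types and value functions when the underlying space is perturbed.

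## 1 Introduction

Sensitivity type systems and quantitative logics give compositional proofs that two programs are close. Types denote metric spaces, terms denote Lipschitz maps, and equality denotes distance. Bacci and Møgelberg [4] showed how far this reading goes in higher-order logic. Equality elimination, guarded recursion and induction over distributions suffice for coupling proofs and for reasoning about bisimilarity distances.

Their calculus is simply typed. For ultrametric spaces, the step to dependent types was taken with the topos of trees [6], and it led to universes on which recursive types are ordinary fixed points [5]. Probability requires general metric spaces, and for these no counterpart has been available. Bacci and Møgelberg close their paper by proposing dependence on sets, and they single out dependence on metric spaces as the harder problem. We construct a model with both, in which the reasoning principles of [4] also apply to types.

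**A type theory for metric spaces.** The first obstacle is that function spaces do not vary continuously. Let $2_t$ consist of two points at distance $t$. There are two non-expansive maps $2_t\to 2_1$ when $t<1$, and four when $t=1$.

We therefore give each point of a space a *weight* in $[0,1]$, which measures how far it is from being an actual element. A family over a metric space has a fixed carrier and a varying weight. Every family that is Lipschitz for the Hausdorff distance arises in this way. A proposition is a single weighted point, and the identity type of $a$ and $b$ is a point of weight $d(a,b)$. A single grade on each variable then bounds both the sensitivity of a program and the use of a hypothesis.

**A univalent universe.** A path between two types $A$ and $B$ should be an approximate equivalence: a pair of non-expansive maps $A\rightleftarrows B$ that nearly preserve weights and are nearly inverse. The second obstacle is that such paths are not invertible. Groupoid models [13] use inverses both to transport functions and to validate equality elimination.

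We replace inverses by the operation that swaps the two maps. Every type acts on paths strictly functorially and with a Lipschitz bound. Each equation of the groupoid model that uses an inverse then fails by a controlled amount, which is charged to the type variables. The result is a universe $\mathsf U$ with

$$\mathsf{Id}_{\mathsf U}(A,B)\;\cong\;(A\simeq B),$$

and with the same rules for equality and guarded recursion as a metric space.

**Case studies.** On compact metric spaces, the truth value of $\mathsf{Id}_{\mathsf U}$ is the Gromov–Hausdorff distance up to a factor of 2. A variant of $A\simeq B$ gives that distance exactly. The type of Markov processes, a primitive in [4], becomes the term $\mathsf{fix}\,X.\,A\otimes c\,\mathcal DX$, and its typing derivation bounds its dependence on $A$.

**Contributions.**

- We give the first model, to our knowledge, of a type theory with Π-, Σ- and identity types and a universe in which equality is distance (Theorem 7). It extends the semantics of [4] (Proposition 13).
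- We prove that the universe is univalent for approximate equivalences (Theorem 8).
- We prove Banach's principle for the universe and for families of types (Theorem 11).
- We relate equality of types to the Gromov–Hausdorff distance (Theorem 16).

**Overview.** Sections 2 and 3 contain the metric background. Section 4 gives the rules and the model. Sections 5–7 treat equality, guarded recursion and probability, and Section 8 derives basic properties. Sections 9 and 10 are case studies. Section 11 discusses related work and Section 12 concludes. The verification of the remaining type formers is in the appendix.

## 2 Preliminaries on metric spaces

We work in ZFC with one Grothendieck universe $V$. The category $\mathbf{CMet}$ consists of the non-empty complete 1-bounded metric spaces in $V$ and the non-expansive maps. We put $0\cdot\infty=0$, $a\oplus b=\min(a+b,1)$ and $a\mathbin{\dot-}b=\max(a-b,0)$. Suprema and infima are taken in $[0,1]$.

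Let $\mathcal DX$ be the space of Radon probability measures on $X$ with the Kantorovich distance. We use the following standard facts; see [4, Section 4] and [15].

- $\mathcal D$ is a monad on $\mathbf{CMet}$ with unit $\delta$, and the finitely supported measures are dense in $\mathcal DX$.
- Convex combinations satisfy $d(\mu\oplus_p\nu,\mu'\oplus_p\nu')\le p\,d(\mu,\mu')+(1-p)\,d(\nu,\nu')$.
- For $r<\infty$, an $r$-Lipschitz map $k:X\to\mathcal DY$ has an $r$-Lipschitz extension $k^\sharp:\mathcal DX\to\mathcal DY$. It satisfies $\int g\,d(k^\sharp\mu)=\int\bigl(\int g\,dk(a)\bigr)\,d\mu(a)$ for bounded Borel $g$.
- If $h:X\to[0,1]$ is $r$-Lipschitz with $r<\infty$, then so is $\mu\mapsto\int h\,d\mu$.

Convexity and density give, for Lipschitz $k$ and $k'$,

$$d(k^\sharp\mu,k'^\sharp\mu)\le\sup_a d(ka,k'a).\tag{1}$$

## 3 Kinds and links

A path between two points of a metric space has only a length, whereas a path between two types also carries maps. Kinds record this extra data.

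**Definition 1 (Kind).** A *kind* is a category $K$, whose arrows form a set, with the following structure.

- An arrow-reversing operation $\dagger$ with $1^\dagger=1$, $(\lambda\kappa)^\dagger=\kappa^\dagger\lambda^\dagger$ and $\kappa^{\dagger\dagger}=\kappa$.
- A 1-bounded metric $\rho$ on each hom-set, such that $\dagger$ is an isometry and composition is non-expansive in each argument.

The *defect* of an arrow is $e(\kappa)=\max\{\rho(\kappa^\dagger\kappa,1),\rho(\kappa\kappa^\dagger,1)\}$. The triangle inequality gives $e(\lambda\kappa)\le e(\lambda)+e(\kappa)$. Arrows of defect 0 are *unitary*. A kind is *discrete* if all its arrows are identities. We identify all one-arrow kinds and denote them by $1$. Functors are always required to preserve $\dagger$.

**Definition 2 (Space, link).** A *$K$-space* is a set in which each point $a$ lies over an object $\bar a$ of $K$, with numbers $d(a,\kappa,b)\in[0,1]$ for $\kappa:\bar a\to\bar b$ such that

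$$d(a,1,a)=0,\qquad d(a,\kappa,b)=d(b,\kappa^\dagger,a),\qquad e(\kappa)\le d(a,\kappa,b),$$
$$d(a,\lambda\kappa,c)\le d(a,\kappa,b)+d(b,\lambda,c).$$

A *map* of $K$-spaces satisfies $\overline{fa}=\bar a$ and $d(fa,\kappa,fb)\le d(a,\kappa,b)$. A *link* $\alpha:M\to N$ is a pair of maps $\alpha^+:M\to N$ and $\alpha^-:N\to M$.

We write $d(a,b)$ for $d(a,1,b)$. A $1$-space is just a 1-bounded pseudometric space.

Links compose by $(\beta\alpha)^+=\beta^+\alpha^+$ and $(\beta\alpha)^-=\alpha^-\beta^-$, and $\alpha^\dagger$ swaps the two maps. Let $\rho(\alpha,\beta)$ be the larger of the two uniform distances $\sup_a d(\alpha^\pm a,\beta^\pm a)$, and define $e(\alpha)$ as above. The objects of $\mathbf{CMet}$ and their links form a kind $\mathcal L$, whose hom-sets are non-empty and complete.

Points at the two ends of a link are compared by

$$d_\alpha(a,\kappa,a')=\max\{d(\alpha^+a,\kappa,a'),\ d(a,\kappa,\alpha^-a')\}.$$

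We call the two entries the *forward* and *backward halves*.

**Lemma 3.** We have $d_{\alpha^\dagger}(a',\kappa^\dagger,a)=d_\alpha(a,\kappa,a')$ and

$$d_{\beta\alpha}(a,\lambda\kappa,a'')\le d_\alpha(a,\kappa,a')+d_\beta(a',\lambda,a'').$$

The two halves of $d_\alpha$ differ by at most $e(\alpha)$.

*Proof.* The dagger exchanges the two halves. For the triangle inequality, pass through $\beta^+a'$ in the forward half and through $\alpha^-a'$ in the backward half. Finally,

$$d(a,\kappa,\alpha^-a')\le d(a,\alpha^-\alpha^+a)+d(\alpha^-\alpha^+a,\kappa,\alpha^-a')\le e(\alpha)+d(\alpha^+a,\kappa,a'),$$

and the other bound is symmetric. ∎

The next lemma is the inverse limit construction of America and Rutten [2], in the form we need. For a set $I$, the power $\mathcal L^I$ carries the supremum metric.

**Lemma 4.** Let $F:\mathcal L^I\to\mathcal L^I$ be a functor that is $p$-Lipschitz on hom-sets, with $p<1$. Then there are an object $X$ and a unitary $\varphi:FX\to X$.

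*Proof.* Let $X_0$ be the family of singletons and $X_{n+1}=FX_n$. Choose any $\iota_0:X_0\to X_1$ and put $\iota_n=F^n\iota_0$. For $m\ge n$, the composite $\iota_{nm}:X_n\to X_m$ equals $F^n\iota_{0,m-n}$. Since $X_0$ has only one endomorphism,

$$\iota_{nm}^\dagger\iota_{nm}=1,\qquad \rho(\iota_{nm}\iota_{nm}^\dagger,1)\le p^n.$$

In each component, let $X$ be the inverse limit along the maps $\iota_n^-$, with the supremum metric. It is complete. Define $j_n:X_n\to X$ by letting $j_n^-$ be the projection and $j_n^+x$ the sequence with entries $\iota_{nm}^+x$ for $m\ge n$. In particular, $X$ is non-empty. We have

$$j_{n+1}\iota_n=j_n,\qquad j_n^\dagger j_n=1,\qquad \rho(j_nj_n^\dagger,1)\le p^n.$$

Put $\varphi_n=j_{n+1}(Fj_n)^\dagger$. Then $\varphi_n=j_{n+2}\,\iota_{n+1}\iota_{n+1}^\dagger\,(Fj_{n+1})^\dagger$, so $\rho(\varphi_n,\varphi_{n+1})\le p^{n+1}$. Hence the $\varphi_n$ converge to some $\varphi$. Both $\varphi_n^\dagger\varphi_n=F(j_nj_n^\dagger)$ and $\varphi_n\varphi_n^\dagger=j_{n+1}j_{n+1}^\dagger$ converge to identities, so $\varphi$ is unitary. ∎

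## 4 A type theory for CMet

**Rules.** A *grade* for a context $\Gamma=x_1:A_1,\dots,x_n:A_n$ is a vector in $[0,\infty]^n$. The judgements are $\Gamma\vdash_\tau A$ for types and $\Gamma\vdash_\sigma t:A$ for terms. The structural rules are as follows.

- The variable $x_i$ has the $i$-th unit vector as a grade.
- Grades may be increased.
- Substituting terms of grades $\sigma_1,\dots,\sigma_n$ into a type or term of grade $\tau$ gives grade $\sum_i\tau_i\sigma_i$.

Every type has a kind. The *small* types, which are the elements of $\mathsf U$, have kind $1$, and $\mathsf U$ has kind $\mathcal L$. We write $\sigma^\circ$ for $\sigma$ with the entries at variables of discrete kind set to 0. Thus all terms $\sigma^\circ$ below vanish in a context of metric spaces.

Figure 1 lists the main rules. There are two Σ-types, indexed by $\star\in\{\max,\oplus\}$. On grades, $\star$ means pointwise maximum or untruncated sum, respectively. We write $\Sigma$ for $\Sigma^{\max}$. The non-dependent forms of $\Sigma$, $\Sigma^\oplus$ and $\Pi^r$ are $\times$, $\otimes$ and $\multimap_r$. We abbreviate $\multimap_1$ to $\multimap$, and let $0A$ be the singleton.

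| Rule | Premises | Conclusion |
|---|---|---|
| (Π) | $r\in[0,\infty]$ | $\vdash_{\upsilon+r\tau+s\tau^\circ}\Pi^r(x:A)B$ |
| (abs) | $x:A\vdash_{\sigma,r}t:B$ | $\vdash_{\sigma+r\tau^\circ}\lambda x.t:\Pi^r(x:A)B$ |
| (app) | $\vdash_\sigma f:\Pi^r(x:A)B$; $\ \vdash_{\sigma'}t:A$ | $\vdash_{\sigma+r\sigma'}f\,t:B[t]$ |
| (Σ) | | $\vdash_{\tau\star(\upsilon+s\tau^\circ)}\Sigma^\star(x:A)B$ |
| (pair) | $\vdash_\sigma t:A$; $\ \vdash_{\sigma'}t':B[t]$ | $\vdash_{\sigma\star(\sigma'+\upsilon^\circ)}(t,t'):\Sigma^\star(x:A)B$ |
| (proj) | $\vdash_\sigma t:\Sigma^\star(x:A)B$ | $\vdash_\sigma\pi_1t:A$; $\ \vdash_\sigma\pi_2t:B[\pi_1t]$ |
| (split) | $x:A,y:B\vdash_{\sigma,r,r}t:C$; $\ r\ge1$ | $z:\Sigma^\oplus(x:A)B\vdash_{\sigma+r\tau^\circ,r}t[\pi_1z,\pi_2z]:C[\pi_1z,\pi_2z]$ |
| (scale) | $q\in(0,\infty]$ | $\vdash_{q\tau}qA$ |
| (box) | $\vdash_\sigma t:A$; $\ q>0$ | $\vdash_{q\sigma}t:qA$ |
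| (unbox) | $x:A\vdash_{\sigma,rq}t:C$; $\ q>0$; $\ r\ge1$ or $q\le1$ | $x:qA\vdash_{\sigma,r}t:C$ |
| (Id) | $\vdash_{\sigma_a}a:A$; $\ \vdash_{\sigma_b}b:A$ | $\vdash_{\sigma_a+\sigma_b}\mathsf{Id}(a,b)$; $\ \vdash_{\sigma_a^\circ}\mathsf{refl}:\mathsf{Id}(a,a)$ |
| (J) | $a,b$ as in (Id); $\ y:A,h:\mathsf{Id}(a,y)\vdash_{\tau',s,s'}C$; $\ \vdash_{\sigma_c}c:C[a,\mathsf{refl}]$; $\ \vdash_{\sigma_\omega}\omega:\mathsf{Id}(a,b)$ | $\vdash_{\sigma_c+(s+s')\sigma_\omega+s\sigma_a^\circ}\mathsf J(c,\omega):C[b,\omega]$ |
| (U) | $A$ small | $\vdash_\tau A:\mathsf U$, and conversely |
| (fix) | $x:A\vdash_{(1-p)\sigma,p}t:A$; $\ p<1$; $\ A$ complete | $\vdash_\sigma\mathsf{fix}\,x.t:A$ |
| (prf) | $\vdash_\sigma\phi:\mathsf{Prop}$ | $\vdash_\sigma\langle\phi\rangle:\mathsf U$ |
| (val) | | $\vdash_\tau[A]:\mathsf{Prop}$ |

*Figure 1. Typing rules. The common context $\Gamma$ is omitted. The judgements $\vdash_\tau A$ and, where $B$ occurs, $x:A\vdash_{\upsilon,s}B$ are standing premises. Complete types are defined in Section 6; they include $\mathsf U$ and all small types.*

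There are three further groups of rules, besides those for $\mathcal D$ in Section 7.

- *Constants.* Each $X\in\mathbf{CMet}$ is a closed small type, and $\mathsf{Prop}$ is $[0,1]$. A function between such spaces with $d(fx,fy)\le\sum_i\sigma_id(x_i,y_i)$ is a term of grade $\sigma$.
- *Sets.* Each set $I$ gives a closed type $I^\flat$ of discrete kind, with a constant for each element. Terms $\vdash_\sigma t_i:C[i]$, one for each $i\in I$, assemble to a term $i:I^\flat\vdash_{\sigma,0}t:C$. Here $C$ is arbitrary and may be $\mathsf U$.
- *Sums.* If $I\in V$ is non-empty and $i:I^\flat\vdash_{\tau,0}A:\mathsf U$, then $\vdash_\tau\coprod_iA:\mathsf U$. The injection $\mathsf{in}(i,x)$ has grade $(0,0,1)$. For small $C$ and $r\ge1$, a term $i:I^\flat,x:A\vdash_{\sigma,0,r}t:C[\mathsf{in}(i,x)]$ extends to a term of $C$ of grade $(\sigma,r)$ over $z:\coprod_iA$.

**Semantics.** Contexts and types are defined together, by induction on the length of the context. A context $\Gamma$ has a category $K_\Gamma$, the product of the kinds of its types. It also has a set of *environments* $\gamma$, each lying over an object $\bar\gamma$ of $K_\Gamma$.

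**Definition 5.** A *type* $A$ over $\Gamma$ consists of

- a kind $K_A$;
- a functor from $K_\Gamma$ to $K_A$-spaces and links, whose values $A(k)$ are the *carriers*;
- a *weight* function $w_\gamma:A(\bar\gamma)\to[0,1]$ for each environment $\gamma$.

The empty context has one environment. An environment of $\Gamma,x:A$ is a pair $(\gamma,a)$ with $a\in A(\bar\gamma)$, and it lies over $(\bar\gamma,\bar a)$. A *term* $t$ of $A$ consists of a functor $\bar t:K_\Gamma\to K_A$ and points $t\gamma\in A(\bar\gamma)$ lying over $\bar t(\bar\gamma)$.

A *comparison* from $\gamma$ to $\gamma'$ is an arrow $u:\bar\gamma\to\bar\gamma'$. Its *length* is the vector $\ell$ with entries

$$\ell_i=d_{A_i(u_1,\dots,u_{i-1})}(\gamma_i,u_i,\gamma_i').$$

Let $w(\gamma)$ be the vector of weights of the components of $\gamma$. For parallel arrows $u,v$ of $K_\Gamma$, let $\rho(u,v)$ be the vector of distances between their components.

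A type has *grade* $\tau$ if, for all comparisons, all points $a$ and all parallel arrows,

$$w_{\gamma'}(A(u)^+a)\le w_\gamma(a)+\tau\cdot\ell,\tag{T1}$$
$$\rho(A(u),A(v))\le\tau\cdot\rho(u,v).\tag{T2}$$

A term has *grade* $\sigma$ if

$$w_\gamma(t\gamma)\le\sigma\cdot w(\gamma),\tag{E0}$$
$$d_{A(u)}(t\gamma,\bar tu,t\gamma')\le\sigma\cdot\ell,\tag{E1}$$
$$\rho(\bar tu,\bar tv)\le\sigma\cdot\rho(u,v).\tag{E2}$$

Only types and terms that have some grade are admitted. A type is *small* if its kind is $1$ and its carriers are in $\mathbf{CMet}$. The *core* of $A$ at $\gamma$ is the set of points of weight 0.

**Lemma 6.**

1. (T2) implies $e(A(u))\le\sum_i\tau_ie(u_i)$ for every arrow $u$. For a comparison, this is at most $\tau^\circ\cdot\ell$. Likewise, (E2) implies $e(\bar tu)\le\sigma^\circ\cdot\ell$.
2. To prove (E1) for all comparisons, it suffices to bound its forward half.
3. The structural rules hold, with substitution given by precomposition.

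*Proof.* For (1), compare $u^\dagger u$ and $uu^\dagger$ with identities. We have $e(u_i)\le\ell_i$, and $e(u_i)=0$ if the $i$-th kind is discrete.

For (2), the backward half for $u$ is the forward half for $u^\dagger$, which has the same length by Lemma 3.

For (3), variables satisfy (E0)–(E2) by definition. For substituted terms $t_i$, these three conditions bound the $i$-th entries of $w$, $\ell$ and $\rho$ by $\sigma_i\cdot w$, $\sigma_i\cdot\ell$ and $\sigma_i\cdot\rho$. Insert these bounds into the inequalities for grade $\tau$. ∎

We can now state the main theorem. A model of type theory is understood to be a category with families [8].

**Theorem 7 (Soundness).** Definition 5 gives a category with families that validates all the rules of this section and of Proposition 12. All operations commute strictly with substitution. The β- and η-laws for Π and Σ, the β-laws for sets and sums, and $\mathsf J(c,\mathsf{refl})=c$ hold strictly. The universe is closed under Π, both Σ-types, scaling, sums, identity types and $\mathcal D$. The false proposition $\langle1\rangle$ has no closed term.

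*Proof.* Morphisms of contexts are tuples of terms, so Lemma 6(3) gives a category with families. Sections 5–7 treat identity types, the universe, fixed points and $\mathcal D$. Appendix A treats the other rules. Every construction is defined pointwise on environments and on objects and arrows of $K_\Gamma$, so it commutes with precomposition. By (E0), closed terms have weight 0, whereas the only point of $\langle1\rangle$ has weight 1. ∎

The corrections $\tau^\circ$ are needed. Transporting the identity function of $X:\mathsf U$ along a link $\kappa$ gives $\kappa^+\kappa^-$, so $\lambda x.x$ is sensitive to $X$.

## 5 Equality and the universe

### 5.1 Identity types

Let $a$ and $b$ be terms of any type $A$. For an arrow $u$ of $K_\Gamma$, write $\alpha=A(u)$, $\kappa_a=\bar au$ and $\kappa_b=\bar bu$.

The type $\mathsf{Id}(a,b)$ has kind $1$. Its carrier at $k$ is the hom-set $K_A(\bar ak,\bar bk)$ with the metric $\rho$. Its links and weights are

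$$\mathsf{Id}(u)^+h=\kappa_b\,h\,\kappa_a^\dagger,\qquad \mathsf{Id}(u)^-=\mathsf{Id}(u^\dagger)^+,\qquad w_\gamma(h)=d(a\gamma,h,b\gamma).$$

For small $A$, this is a single point of weight $d(a\gamma,b\gamma)$, so it is small.

*Formation.* Condition (T2) follows from (E2) for $a$ and $b$. For (T1), pass through $\alpha^+a\gamma$ and $\alpha^+b\gamma$:

$$d(a\gamma',\kappa_bh\kappa_a^\dagger,b\gamma')\le\sigma_a\cdot\ell+d(\alpha^+a\gamma,h,\alpha^+b\gamma)+\sigma_b\cdot\ell\le w_\gamma(h)+(\sigma_a+\sigma_b)\cdot\ell.$$

*Introduction.* Let $\mathsf{refl}$ be the identity arrow. Its weight is 0, and the forward half of (E1) is $\rho(\kappa_a\kappa_a^\dagger,1)\le\sigma_a^\circ\cdot\ell$.

*Elimination.* Since $h$ has kind $1$, the carriers of the motive $C$ form a functor on $K_\Gamma\times K_A$. Give $\mathsf J(c,\omega)$ the functor $\bar c$ and the points

$$\mathsf J(c,\omega)\gamma=C(1,\omega\gamma)^+(c\gamma).$$

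The equation $\mathsf J(c,\mathsf{refl})=c$ and condition (E2) are immediate. Below, $c,\omega$ denote values at $\gamma$, and $c',\omega'$ denote values at $\gamma'$.

For (E0), regard $(1,\omega)$ as a comparison from $(\gamma,a\gamma,1)$ to $(\gamma,b\gamma,\omega)$. Its length is 0 on $\Gamma$ and $w(\omega)$ at $y$. At $h$ it is $\rho(1,\omega^\dagger\omega)\le e(\omega)\le w(\omega)$. Thus (T1) for $C$ gives

$$w(\mathsf J(c,\omega))\le w(c)+(s+s')\,w(\omega),$$

which suffices.

For (E1), the arrows $\kappa_b\omega$ and $\omega'\kappa_a$ would be equal in a groupoid model. Here, (E1) for $\omega$ gives

$$\rho(\kappa_b\omega,\omega'\kappa_a)\le\rho(\kappa_b\omega,\kappa_b\omega\kappa_a^\dagger\kappa_a)+\rho(\kappa_b\omega\kappa_a^\dagger,\omega')\le(\sigma_a^\circ+\sigma_\omega)\cdot\ell.\tag{2}$$

By functoriality, the forward half to be bounded is

$$d\bigl(C(u,\kappa_b\omega)^+c,\ \bar cu,\ C(1,\omega')^+c'\bigr).$$

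By (T2) and (2), replacing $\kappa_b\omega$ with $\omega'\kappa_a$ changes it by at most $s(\sigma_a^\circ+\sigma_\omega)\cdot\ell$. After the replacement, it is

$$d\bigl(C(1,\omega')^+C(u,\kappa_a)^+c,\ \bar cu,\ C(1,\omega')^+c'\bigr)\le d\bigl(C(u,\kappa_a)^+c,\bar cu,c'\bigr)\le\sigma_c\cdot\ell.$$

This proves (J).

### 5.2 The universe

For a link $\kappa:M\to N$ and weight functions $w$ on $M$ and $w'$ on $N$, put

$$v(\kappa)=\max\Bigl\{\sup_a\bigl(w'(\kappa^+a)\mathbin{\dot-}w(a)\bigr),\ \sup_b\bigl(w(\kappa^-b)\mathbin{\dot-}w'(b)\bigr)\Bigr\},\qquad \lVert\kappa\rVert=\max\{e(\kappa),v(\kappa)\}.$$

The universe $\mathsf U$ is the closed type of kind $\mathcal L$ whose points over $M$ are the pairs $(M,w)$ with $w:M\to[0,1]$ arbitrary. All its points have weight 0, and

$$d\bigl((M,w),\kappa,(N,w')\bigr)=\lVert\kappa\rVert.$$

This is an $\mathcal L$-space, since $e$ and $v$ vanish on identities, are invariant under $\dagger$, and are subadditive.

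A term of $\mathsf U$ is a functor $K_\Gamma\to\mathcal L$ with a weight function for each environment. This is exactly the data of a small type. Condition (E0) is trivial, (E2) is (T2), and (E1) reads $\lVert A(u)\rVert\le\tau\cdot\ell$. The last inequality implies (T1). Conversely, (T1) for $u$ and $u^\dagger$ bounds $v(A(u))$, and Lemma 6 bounds $e(A(u))$. This proves (U).

For small $A$ and $B$, define the type of equivalences inside the theory by

$$A\simeq B\;\triangleq\;\Sigma\bigl((f,g):(A\multimap B)\times(B\multimap A)\bigr)\ \mathsf{Id}(g\circ f,\mathrm{id})\times\mathsf{Id}(f\circ g,\mathrm{id}).\tag{3}$$

**Theorem 8 (Univalence).** The map $\mathsf{Id}_{\mathsf U}(A,B)\to(A\simeq B)$ defined by $\mathsf J$ from the identity equivalence is invertible. Both it and its inverse have grade 1 in their argument and 0 elsewhere. Transport along the path corresponding to $(f,g)$ is $f$.

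*Proof.* Unfold (3) using the constructions in Appendix A. A point is a link $\kappa=(f,g)$, and the metric is $\rho$. The first component has weight $v(\kappa)$ and the second has weight $e(\kappa)$, so the total weight is $\lVert\kappa\rVert$.

With $\alpha=A(u)$ and $\beta=B(u)$, an arrow $u$ sends $(f,g)$ to $(\beta^+f\alpha^-,\alpha^+g\beta^-)$. This is the link $\beta\kappa\alpha^\dagger$. Hence the evident bijection with $\mathsf{Id}_{\mathsf U}(A,B)$ preserves distances, weights and links. It therefore gives mutually inverse terms of the stated grades.

The map defined by $\mathsf J$ sends $\kappa$ to $\kappa\,1\,1^\dagger=\kappa$, so it is this bijection. For the motive $C=y$, we have $\mathsf J(c,\kappa)=\kappa^+c$. ∎

Equality in $\mathsf U$ is proof-relevant. The identity and the swap of $2_1$ are two paths of weight 0, at distance 1 from each other.

## 6 Guarded recursion

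**Definition 9.** A type $A$ is *complete* if the following hold.

1. Its kind is isomorphic to $\mathcal L^I$ for some set $I$.
2. In each carrier, the points over any given object form a non-empty complete metric space.
3. For each environment $\gamma$, each $a\in A(\bar\gamma)$ and each unitary $\varphi:\bar a\to m$, there is a point $\varphi_*a$ over $m$ with $d(a,\varphi,\varphi_*a)=0$ and $w_\gamma(\varphi_*a)\le w_\gamma(a)$.

By the triangle inequality and $\varphi\varphi^\dagger=1$, the point $\varphi_*a$ is unique and $\varphi_*$ is non-expansive.

**Lemma 10.** Small types and $\mathsf U$ are complete. If $B$ is complete, then $\Sigma(x:A)B$ is complete whenever $A$ is, and $\Pi^r(x:A)B$ is complete whenever $A$ has discrete kind.

*Proof.* For small types take $I=\emptyset$. For $\mathsf U$, the points over $M$ form $[0,1]^M$ with the supremum metric, and $\varphi_*w=w\circ\varphi^-$.

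For Σ, the kind and the spaces in (2) are products with the maximum metric. Put $(\varphi,\psi)_*(a,b)=(\varphi_*a,\psi_*B(1,\varphi)^+b)$. The link $B(1,\varphi)$ has defect 0, so the distance condition follows from Lemma 3. The weight condition follows from (T1) for a comparison of length 0.

For Π, the kind is a power of $K_B$. A point over a given object consists of one $r$-Lipschitz map for each object $j$ of $K_A$. This map goes from the points over $j$ to a fixed non-empty complete space. Such families form a non-empty complete space. Define $\varphi_*$ pointwise. ∎

In particular, the type $A\multimap_r\mathsf U$ of families over a metric space is complete.

**Theorem 11 (Guarded recursion).** The rule (fix) is valid. Writing $a$ for $\mathsf{fix}\,x.t$, there is a term of $\mathsf{Id}(t[a],a)$ of grade $\sigma^\circ$ whose weight is identically 0. If $A$ is small, then $t[a]=a$. For every term $b$ of $A$,

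$$[\mathsf{Id}(a,b)]\le\frac{[\mathsf{Id}(t[b],b)]}{1-p},$$

where $[\,\cdot\,]$ is the infimum of the weights.

*Proof.* We first construct the functor $\bar a$. Using Lemma 4, choose once and for all a fixed object and a unitary for every contractive endofunctor of $K_A$. By (E2), this applies to $\bar t(k,-)$. It gives an object $\bar ak$ and a unitary $\varphi_k:\bar t(k,\bar ak)\to\bar ak$.

For $u:k\to k'$, Banach's theorem gives a unique arrow $\bar au$ with

$$\bar au=\varphi_{k'}\circ\bar t(u,\bar au)\circ\varphi_k^\dagger.\tag{4}$$

By uniqueness, $\bar a$ preserves identities, composition and $\dagger$. Equation (4) also gives

$$\rho(\bar au,\bar av)\le(1-p)\,\sigma\cdot\rho(u,v)+p\,\rho(\bar au,\bar av),$$

which is (E2) after rearranging.

Next let $\gamma$ lie over $k$. By (E1), the map $z\mapsto(\varphi_k)_*t(\gamma,z)$ is a $p$-contraction on the points over $\bar ak$. Let $a\gamma$ be its fixed point. Then

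$$w(a\gamma)\le w(t(\gamma,a\gamma))\le(1-p)\,\sigma\cdot w(\gamma)+p\,w(a\gamma),$$

which gives (E0).

For (E1), put $D=d_{A(u)}(a\gamma,\bar au,a\gamma')$. We have $d(t(\gamma,a\gamma),\varphi_k,a\gamma)=0$, and likewise at $\gamma'$. So (4) and Lemma 3 give

$$D\le d_{A(u)}\bigl(t(\gamma,a\gamma),\ \bar t(u,\bar au),\ t(\gamma',a\gamma')\bigr)\le(1-p)\,\sigma\cdot\ell+pD.$$

Hence $D\le\sigma\cdot\ell$.

The arrow $\varphi_k$ is a point of $\mathsf{Id}(t[a],a)$ of weight 0. By (4), its image under $u$ is $(\bar au)(\bar au)^\dagger\varphi_{k'}$. This is within $e(\bar au)\le\sigma^\circ\cdot\ell$ of $\varphi_{k'}$, which gives the stated grade. For small $A$, the arrow $\varphi_k$ is the identity and $t[a]=a$.

Finally, fix $\gamma$ and a point $\omega$ of $\mathsf{Id}(t[b],b)$. Let $\kappa$ be the unique solution of $\kappa=\omega\circ\bar t(1,\kappa)\circ\varphi_k^\dagger$. The triangle inequality and (E1) give $w(\kappa)\le p\,w(\kappa)+w(\omega)$. Rearrange and take the infimum over $\omega$. ∎

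## 7 Probability measures

For a small type $A$, the small type $\mathcal DA$ has carriers $\mathcal D(A(k))$, and its links act by pushforward. Weights need not be measurable, so we use the lower integral:

$$w(\mu)=\sup\Bigl\{\int g\,d\mu\ :\ g\text{ bounded Borel},\ g\le w\Bigr\}.$$

For bounded Borel $h$ and $r<\infty$,

$$h\le c+r\,w\quad\text{implies}\quad\int h\,d\mu\le c+r\,w(\mu).\tag{5}$$

This is immediate if $r=0$ or $c=\infty$. Otherwise take $g=(h-c)/r$.

**Proposition 12.** Let $A$ and $B$ be small types over $\Gamma$, with $A$ of grade $\tau$, and let $r<\infty$.

1. $\mathcal DA$ has grade $\tau$. If $t$ and $t'$ have grades $\sigma$ and $\sigma'$, then $\delta t$ has grade $\sigma$ and $t\oplus_pt'$ has grade $p\sigma+(1-p)\sigma'$.
2. If $x:A\vdash_{\sigma,r}t:\mathcal DB$ and $\vdash_{\sigma'}\mu:\mathcal DA$, then $\mathsf{let}\ x=\mu\ \mathsf{in}\ t$ is a term of $\mathcal DB$ of grade $\sigma+r(\sigma'+\tau^\circ)$.
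3. Let $\phi:\mathsf{Prop}$ have finite grade in $\mu:\mathcal DA$. Suppose that $\langle\phi[\delta x]\rangle$ has a term of grade $(\sigma,r)$ over $x:A$. Suppose also that, for every $p\in(0,1)$, the type $\langle\phi[\mu\oplus_p\nu]\rangle$ has a term of grade $p$ in $h:\langle\phi[\mu]\rangle$, grade $1-p$ in $h':\langle\phi[\nu]\rangle$, and 0 elsewhere. Then $\langle\phi\rangle$ has a term of grade $(\sigma,r)$ over $\mu:\mathcal DA$.

*Proof.* Condition (E2) is trivial for small types. Write $\alpha=A(u)$ and $\beta=B(u)$.

(1) Condition (T2) follows from inequality (1). If $g\le w_{\gamma'}$, then $g\circ\alpha^+\le\tau\cdot\ell+w_\gamma$, so (5) gives (T1). The definition of the weight gives $w(\delta a)\le w(a)$ and $w(\mu\oplus_p\nu)\le p\,w(\mu)+(1-p)\,w(\nu)$. These are the bounds needed for (E0). Both constructors commute with pushforward, so their Lipschitz bounds give (E1).

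(2) Put $k=t(\gamma,-)$ and $k'=t(\gamma',-)$, and let $\mu,\mu'$ be the values of the measure at $\gamma,\gamma'$. The term denotes $k^\sharp\mu$.

For bounded Borel $g\le w$, we have $\int g\,dk(a)\le\sigma\cdot w(\gamma)+r\,w(a)$. Integrating and using (5) gives (E0).

For (E1), note that $d_\alpha(a,1,\alpha^+a)\le e(\alpha)$. Hence

$$d\bigl(\mathcal D\beta^+(ka),k'(\alpha^+a)\bigr)\le(\sigma+r\tau^\circ)\cdot\ell.$$

By inequality (1), the same bound holds between $\mathcal D\beta^+(k^\sharp\mu)$ and $k'^\sharp(\mathcal D\alpha^+\mu)$. The latter is within $r\sigma'\cdot\ell$ of $k'^\sharp\mu'$.

(3) Since $\langle\phi\rangle$ has one point, only (E0) needs proof. Fix $\gamma$. The hypotheses say that $\phi$ is Lipschitz and convex, and that $\phi(\delta a)\le\sigma\cdot w(\gamma)+r\,w(a)$. Convexity gives $\phi(\mu)\le\int\phi(\delta a)\,d\mu(a)$ for finitely supported $\mu$. Both sides are continuous in $\mu$, so this holds for all $\mu$. Now apply (5). ∎

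## 8 Proving basic properties

### 8.1 The simply typed fragment

Read the types of [4] in our theory, with their scaled tensor read as $rA\otimes sB$, and with $A+B$ and $\mathbb N$ read as sums.

**Proposition 13.** Each type of [4] denotes a closed small type of weight zero, whose carrier is canonically isometric to its interpretation $[\![A]\!]$ in [4]. In a context of such types:

1. The terms of $B$ of grade $\sigma$ are exactly the non-expansive maps $\sigma_1[\![A_1]\!]\otimes\dots\otimes\sigma_n[\![A_n]\!]\to[\![B]\!]$.
2. The connectives of [4] are the truth values of the corresponding type formers.
3. An entailment $\psi_1,\dots,\psi_m\vdash\phi$ is valid in [4] if and only if $\langle\phi\rangle$ has a term of grade 1 in each $h_i:\langle\psi_i\rangle$ and 0 elsewhere.

*Proof.* When all kinds are $1$, our constructions on carriers are the usual ones, and each preserves the property of having weight zero. The only remaining condition on a term is $d(t\gamma,t\gamma')\le\sum_i\sigma_id(\gamma_i,\gamma'_i)$. Since distances are at most 1, this gives (1).

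On weights of propositions, $\otimes$, $\multimap$, $\times$, $+$ and scaling compute truncated sum, truncated difference, maximum, minimum and truncated scaling. Negation is implication of $\langle1\rangle$. The formers $\Pi^0$, $\Sigma$ and $\mathsf{Id}$ compute supremum, infimum and distance. This gives (2).

In (3), the only condition is (E0), which reads $\phi\le\sum_i\psi_i$. ∎

### 8.2 Dependent families

**Proposition 14.** Let $X,E\in\mathbf{CMet}$. Let $E_x\subseteq E$, for $x\in X$, be non-empty closed sets whose Hausdorff distances satisfy $d_H(E_x,E_y)\le r\,d(x,y)$. Then there is a type $x:X\vdash_rB:\mathsf U$ whose core at $x$ is $E_x$.

*Proof.* Take the carrier $E$ and the weight $w_x=d(-,E_x)$. Then $|w_x-w_y|\le d_H(E_x,E_y)$, which is (T1). ∎

Many families can be written directly. For closed metric spaces $A$ and $B$, consider

$$\mathsf{Cpl}(\mu,\nu)\triangleq\Sigma(\xi:\mathcal D(A\otimes A))\ \mathsf{Id}(\mathcal D\pi_1\,\xi,\mu)\otimes\mathsf{Id}(\mathcal D\pi_2\,\xi,\nu),$$
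$$\mathsf{Lip}(t)\triangleq\Sigma(f:A\multimap B)\ \Pi^0(x,y:A)\ \langle t\cdot[\mathsf{Id}(x,y)]\rangle\multimap\mathsf{Id}(fx,fy).$$

The first has grade 1 in $\mu$ and in $\nu$, and its core is the set of couplings. The second has grade 1 in $t:\mathsf{Prop}$, and its core is the set of $t$-Lipschitz maps. So a sensitivity bound can itself depend on a metric space.

The rules for sets also remove the restriction noted in the hypercube example of [4]. The dimension can be a variable $N:\mathbb N^\flat$, on which the space of positions, the uniform distribution and the contraction factor all depend.

### 8.3 Function extensionality

For small types, $\mathsf{Id}(f,g)$ and $\Pi^0(x:A)\,\mathsf{Id}(fx,gx)$ are both a single point of weight $\sup_ad(fa,ga)$. Function extensionality therefore holds with grade 0. In this form it compares functions on all points, whatever their weight. The rules leave no choice in this.

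**Proposition 15.** Let $r>0$. Extend the theory by a rule that turns closed terms of $\Pi^r(x:A)\,\mathsf{Id}(fx,gx)$ into closed terms of $\mathsf{Id}(f,g)$. Then $\bot\triangleq\mathsf{Id}_{\mathsf{Prop}}(0,1)$ has a closed term.

*Proof.* Choose an integer $n\ge1$ with $1/n\le r$, and put $f_i=\lambda x.\,i/n:\bot\multimap_0\mathsf{Prop}$. For $i<n$, the map $y\mapsto(i+y)/n$ has grade $1/n$. So (J) gives a term of $\mathsf{Id}(f_ix,f_{i+1}x)$ of grade $1/n$ in $x:\bot$.

The new rule and transitivity yield a closed term of $\mathsf{Id}(f_0,f_n)$. Apply (J) to it, with motive $\mathsf{Id}(f_0x,gx)$ in the variable $g$. This gives a term of $\bot$ of grade 0 in $x:\bot$. Conclude by (fix). ∎

## 9 Case study: the Gromov–Hausdorff distance

Let $\mathbb S$ be the Urysohn sphere [17]. It is a complete 1-bounded space that contains every separable 1-bounded metric space, and it has two extension properties:

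- an isometric embedding into $\mathbb S$ of a subspace of a finite 1-bounded space extends to the whole finite space;
- an isometry between finite subsets of $\mathbb S$ extends to an isometry of $\mathbb S$ onto itself.

For a non-empty compact $X\subseteq\mathbb S$, let $\hat X:\mathsf U$ have carrier $\mathbb S$ and weight $d(-,X)$. Write $\simeq^\oplus$ for (3) with the outer Σ replaced by $\Sigma^\oplus$.

**Theorem 16.** For non-empty compact $X,Y\subseteq\mathbb S$,

$$[\hat X\simeq^\oplus\hat Y]=d_{GH}(X,Y),\qquad [\mathsf{Id}_{\mathsf U}(\hat X,\hat Y)]\le d_{GH}(X,Y)\le2\,[\mathsf{Id}_{\mathsf U}(\hat X,\hat Y)].$$

*Proof.* The two truth values are the infima of $e(\kappa)\oplus v(\kappa)$ and of $\max\{e(\kappa),v(\kappa)\}$ over links $\kappa$. Since $d_{GH}\le1$, it suffices to prove two claims.

*Every link satisfies $d_{GH}\le e(\kappa)+v(\kappa)$.* The function $D(a,b)=d_\kappa(a,1,b)$ is non-expansive in each argument. Its backward half gives $d(a,a')\le D(a,b)+D(a',b)$. Its forward half gives the corresponding inequality on the other side. So $D$ extends the two metrics to a pseudometric on $\mathbb S\sqcup\mathbb S$.

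For $x\in X$, choose $y\in Y$ with $d(\kappa^+x,y)\le v(\kappa)$. Lemma 3 gives $D(x,y)\le v(\kappa)+e(\kappa)$. The same argument applies to points of $Y$.

*There are unitaries with $v(\kappa)$ at most $d_{GH}$ plus an arbitrarily small amount.* Here we follow Gromov's description of $d_{GH}$ by the Urysohn space [11]. Let $\varepsilon>d_{GH}(X,Y)$ and $\eta>0$. Choose finite $\eta$-dense sets $X_0\subseteq X$ and $Y_0\subseteq Y$.

There is a 1-bounded metric on $X_0\sqcup Y_0$ that extends the given ones and has $d_H(X_0,Y_0)\le\varepsilon+\eta$. Extend the inclusion of $Y_0$ to an embedding of this union into $\mathbb S$. Then choose an isometry $g$ of $\mathbb S$ that carries $X_0$ onto its embedded copy. We obtain $d_H(gX,Y)\le\varepsilon+3\eta$. So $\kappa=(g,g^{-1})$ has $e(\kappa)=0$ and $v(\kappa)\le\varepsilon+3\eta$. ∎

## 10 Case study: Markov processes

### 10.1 Process types

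Fix $c\in(0,1)$. In the context $A:\mathsf U,X:\mathsf U$, the type $A\otimes c\,\mathcal DX$ has grade $(1,c)$. Hence

$$A:\mathsf U\ \vdash_{1/(1-c)}\ \mathbb P(A)\triangleq\mathsf{fix}\,X.\,A\otimes c\,\mathcal DX\ :\ \mathsf U.$$

If $A$ has weight zero, then so does $\mathbb P(A)$, because $\sup w\le c\sup w$. The discounted process space of [4] solves the same equation. The last step of the proof of Theorem 11 gives a path of weight 0 between the two solutions, so they are isometric.

The grade is a stability theorem. By (E1),

$$[\mathsf{Id}_{\mathsf U}(\mathbb P(A),\mathbb P(B))]\le\frac{[\mathsf{Id}_{\mathsf U}(A,B)]}{1-c}.$$

No positivity condition is involved. For $c<\frac12$, the type $\mathsf{fix}\,X.\,A\otimes c\,(X\multimap\mathcal DX)$ describes processes that take processes as input. It has grade $1/(1-2c)$ in $A$.

### 10.2 Changing the state space

In the context $X:\mathsf U,\ P:X\multimap\mathcal DX,\ R:X\multimap\mathsf{Prop}$, define the discounted value function

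$$W\triangleq\mathsf{fix}\,W.\,\lambda x.\ (1-c)\,Rx+c\cdot\mathsf{mean}\bigl(\mathsf{let}\ y=Px\ \mathsf{in}\ \delta(Wy)\bigr).$$

Here $\mathsf{mean}:\mathcal D\,\mathsf{Prop}\multimap\mathsf{Prop}$ and the convex combination are constants.

In the variables $(X,P,R,W,x)$, the mean has grade $(1,1,0,1,1)$, and the convex combination has grade $(c,c,1-c,c,1)$. Rule (abs) adds 1 to the entry for $X$. By (fix), $W$ has grade $\bigl(\frac{1+c}{1-c},\frac c{1-c},1\bigr)$.

Now take two such systems on metric spaces $X$ and $X'$, and any link $\kappa=(f,g)$ between these spaces. Condition (E1) gives

$$\sup_x|Wx-W'(fx)|\le\frac{1+c}{1-c}\,e(\kappa)+\frac c{1-c}\,\varepsilon_P+\varepsilon_R,$$

where, in the uniform distance,

$$\varepsilon_P=\max\{d(\mathcal Df\circ P\circ g,P'),\ d(P,\mathcal Dg\circ P'\circ f)\},\qquad\varepsilon_R=\max\{d(R\circ g,R'),\ d(R,R'\circ f)\}.$$

This comparison of systems on different state spaces comes from the typing derivation alone. Every definition with a type variable yields a bound of this form. It is a quantitative version of the structure identity principle [21].

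## 11 Related work

The grading of terms descends from Fuzz [20]. The simply typed forms of our rules for guarded recursion and induction over measures are those of Bacci and Møgelberg [4]. Dagnino and Pasquali [7] observed that equality elimination must account for sensitivity. DFuzz [10] lets sensitivities depend on a separate language of size and sensitivity indices.

The closest earlier reading of identity types as distances is Pistone's difference type theory [19]. Its metric model keeps the programs simply typed. Graded dependent type theories [3, 16] track resource use in the presence of dependency. Walker [22] proposes a categorical semantics for extensional affine dependent types. None of these works gives a universe whose equality is a distance.

The overall shape of our model follows Hofmann and Streicher's groupoid model [13], which also has one univalent universe. Several ingredients are borrowed from elsewhere. Weights and lengths of arrows go back to Lawvere [14]. Placing dependency in a predicate over a non-dependent carrier is familiar from realizability [18]. Separating kinds from carriers is a form of the phase distinction [12]. Categories with an involution were used for mixed variance by Fiore and Plotkin [9].

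Links and their defects are the ε-adjoint pairs of Alessi, Baldan, Bellè and Rutten [1]. They use these pairs to define a pseudometric on complete metric spaces and, building on [2], to solve domain equations. We show that the pairs, extended with weights, form the identity type of a universe closed under dependent type formers. The idea of obtaining recursive types as fixed points on a universe is due to Birkedal and Møgelberg [5], in the step-indexed setting.

## 12 Conclusions

We have shown that equality as distance is compatible with dependent types, probability and a univalent universe. The same elimination rule serves for nearby points and for approximately equivalent types. The same fixed point rule defines recursive programs, proofs and types.

The model has limitations. Dependence on a metric space acts through weights, and arbitrary case distinctions between types are available only over the set types $I^\flat$. There is one univalent universe, and a hierarchy of them would seem to require higher-dimensional kinds. Our results are semantic, and we have not studied normalisation or type checking.

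## References

1. F. Alessi, P. Baldan, G. Bellè, J. Rutten. Solutions of functorial and non-functorial metric domain equations. *ENTCS* 1, 1995.
2. P. America, J. Rutten. Solving reflexive domain equations in a category of complete metric spaces. *JCSS* 39, 1989.
3. R. Atkey. Syntax and semantics of quantitative type theory. *LICS*, 2018.
4. G. Bacci, R. E. Møgelberg. Induction and recursion principles in a higher-order quantitative logic for probability. arXiv, 2025.
5. L. Birkedal, R. E. Møgelberg. Intensional type theory with guarded recursive types qua fixed points on universes. *LICS*, 2013.
6. L. Birkedal, R. E. Møgelberg, J. Schwinghammer, K. Støvring. First steps in synthetic guarded domain theory: step-indexing in the topos of trees. *LMCS* 8(4), 2012.
7. F. Dagnino, F. Pasquali. Logical foundations of quantitative equality. *LICS*, 2022.
8. P. Dybjer. Internal type theory. *TYPES '95*, 1996.
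9. M. Fiore, G. Plotkin. An axiomatisation of computationally adequate domain theoretic models of FPC. *LICS*, 1994.
10. M. Gaboardi, A. Haeberlen, J. Hsu, A. Narayan, B. Pierce. Linear dependent types for differential privacy. *POPL*, 2013.
11. M. Gromov. *Metric Structures for Riemannian and Non-Riemannian Spaces*. Birkhäuser, 1999.
12. R. Harper, J. Mitchell, E. Moggi. Higher-order modules and the phase distinction. *POPL*, 1990.
13. M. Hofmann, T. Streicher. The groupoid interpretation of type theory. In *Twenty-Five Years of Constructive Type Theory*, 1998.
14. F. W. Lawvere. Metric spaces, generalized logic, and closed categories. *Rend. Sem. Mat. Fis. Milano* 43, 1973.
15. R. Mardare, P. Panangaden, G. Plotkin. Free complete Wasserstein algebras. *LMCS* 14(3), 2018.
16. B. Moon, H. Eades III, D. Orchard. Graded modal dependent type theory. *ESOP*, 2021.
17. L. Nguyen Van Thé. Structural Ramsey theory of metric spaces and topological dynamics of isometry groups. *Mem. AMS* 206, 2010.
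18. C. Paulin-Mohring. Extracting $F_\omega$'s programs from proofs in the Calculus of Constructions. *POPL*, 1989.
19. P. Pistone. From identity to difference: a quantitative interpretation of the identity type. arXiv:2107.06150, 2021.
20. J. Reed, B. Pierce. Distance makes the types grow stronger. *ICFP*, 2010.
21. The Univalent Foundations Program. *Homotopy Type Theory*. 2013.
22. C. Walker. Locally subcartesian closed categories. arXiv:2607.10242, 2026.

## A Omitted proofs of Section 4

Let $A$ have grade $\tau$, and let $B$, over $\Gamma,x:A$, have grade $(\upsilon,s)$. For $u:k\to k'$ in $K_\Gamma$ and $\kappa$ in $K_A$, write

$$\alpha=A(u),\qquad\beta=B(u,1),\qquad B_\kappa=B(1,\kappa),$$

with the objects determined by the arguments. Then $B(u,\kappa)=\beta B_\kappa=B_\kappa\beta$.

Since $B_\kappa^-=B_{\kappa^\dagger}^+$, the map $\beta^+$ commutes with both maps of $B_\kappa$. Therefore

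$$d_{B_\kappa}(\beta^+y,\lambda,\beta^+z)\le d_{B_\kappa}(y,\lambda,z).\tag{6}$$

For each new type we give only the forward map at $u$. The backward map is the forward map at $u^\dagger$.

### A.1 Dependent functions

The kind of $\Pi^r(x:A)B$ has as objects the functors $F:K_A\to K_B$ that are $r$-Lipschitz on hom-sets. Its arrows are the natural transformations, with the supremum metric and the componentwise dagger. The dagger of a natural transformation is natural, because the functors preserve $\dagger$.

A point over $F$ in the carrier at $k$ assigns to each $a\in A(k)$ a point $fa\in B(k,\bar a)$ over $F\bar a$, subject to

$$d_{B_\kappa}(fa,F\kappa,fb)\le r\,d(a,\kappa,b).\tag{7}$$

Distances and weights are

$$d(f,\theta,g)=\max\Bigl\{e(\theta),\ \sup_ad(fa,\theta_{\bar a},ga)\Bigr\},\qquad w_\gamma(f)=\sup_a\bigl(w_{(\gamma,a)}(fa)\mathbin{\dot-}r\,w_\gamma(a)\bigr).$$

The axioms of Definition 2 follow pointwise, using subadditivity of $e$.

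The arrow $u$ sends $f$ to $\beta^+f\alpha^-$. This function satisfies (7) by (6), and the action is non-expansive and functorial. If $A$ and $B$ are small, the carrier is the space of $r$-Lipschitz maps. It is non-empty and complete, so the type is small.

*Rule (Π).* Let $\alpha_1,\beta_1$ belong to an arrow $u_1$ parallel to $u$. By (7) with $\kappa=1$,

$$d(\beta^+f\alpha^-,\beta_1^+f\alpha_1^-)\le(\upsilon+r\tau)\cdot\rho(u,u_1).$$

Together with the same bound for the daggers, this is (T2).

For (T1), take $a'\in A(k')$ and put $a=\alpha^-a'$. The comparison $(u,1)$ from $(\gamma,a)$ to $(\gamma',a')$ has, at $x$, the length

$$d_\alpha(\alpha^-a',1,a')\le e(\alpha)\le\tau^\circ\cdot\ell.\tag{8}$$

By (T1) for $B$,

$$w_{(\gamma',a')}(\beta^+fa)\le w_\gamma(f)+r\,w_\gamma(a)+(\upsilon+s\tau^\circ)\cdot\ell.$$

Also $w_\gamma(a)\le w_{\gamma'}(a')+\tau\cdot\ell$, by (T1) for $A$ at $u^\dagger$. Combining the two bounds gives the stated grade.

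*Rule (abs).* Curry the functor and the points of $t$. Condition (E2) for $t$ shows that $\bar t(k,-)$ is $r$-Lipschitz and that the curried functor satisfies (E2) with grade $\sigma$. Condition (7) is (E1) for the comparisons $(1,\kappa)$. Condition (E0) follows from the definition of the weight.

For (E1), let $\theta=\bar t(u,1)$. Lemma 6 gives $e(\theta)\le\sigma\cdot\ell$. By (8),

$$d\bigl(\beta^+t(\gamma,\alpha^-a'),\ \theta_{\bar a'},\ t(\gamma',a')\bigr)\le(\sigma+r\tau^\circ)\cdot\ell$$

for every $a'$. This bounds the forward half.

*Rule (app).* Write $F=\bar fk$, $\theta=\bar fu$ and $\kappa=\bar tu$. The functor of $f\,t$ sends $u$ to $\theta_{\bar tk'}\circ F\kappa$. Naturality of $\theta$ shows that it preserves composition and $\dagger$. It satisfies (E2) because $F$ is $r$-Lipschitz. On points we use evaluation, and (E0) follows from the definition of the weight.

Let $f,a$ and $f',a'$ be the values at $\gamma$ and $\gamma'$. The type $B[t]$ has the link $\beta B_\kappa$ at $u$. Passing through $\beta^+f(\alpha^-a')$ and using (7),

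$$d(\beta^+B_\kappa^+fa,\ \theta_{\bar a'}F\kappa,\ f'a')\le r\,d(a,\kappa,\alpha^-a')+d(\beta^+f\alpha^-,\theta,f')\le(r\sigma'+\sigma)\cdot\ell.$$

This is (E1). The β- and η-laws are those of currying.

### A.2 Dependent pairs

The kind of $\Sigma^\star(x:A)B$ is $K_A\times K_B$, with the two metrics combined by $\star$. The carrier at $k$ consists of the pairs $(a,b)$ with $a\in A(k)$ and $b\in B(k,\bar a)$. Put

$$d\bigl((a,b),(\kappa,\lambda),(a',b')\bigr)=d(a,\kappa,a')\star d_{B_\kappa}(b,\lambda,b'),\qquad w_\gamma(a,b)=w_\gamma(a)\star w_{(\gamma,a)}(b).$$

The axioms of Definition 2 follow from Lemma 3 and $e(\kappa,\lambda)\le e(\kappa)\star e(\lambda)$.

The arrow $u$ sends $(a,b)$ to $(\alpha^+a,\beta^+b)$. This action is functorial, and it is non-expansive by (6). For small $A$ and $B$, the carrier is their product or tensor in $\mathbf{CMet}$.

*Rule (Σ).* Condition (T2) holds componentwise. For (T1), the comparison $(u,1)$ from $(\gamma,a)$ to $(\gamma',\alpha^+a)$ has length at most $e(\alpha)$ at $x$. So the two weights increase by at most $\tau\cdot\ell$ and $(\upsilon+s\tau^\circ)\cdot\ell$, respectively.

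Pairing and projections are the usual ones, on functors and on points. They satisfy the β- and η-laws, and (E0) and (E2) are immediate. For (E1), the forward half for two pairs is

$$d(\alpha^+a,\kappa,a')\ \star\ \max\bigl\{d(B_\kappa^+\beta^+b,\lambda,b'),\ d(\beta^+b,\lambda,B_\kappa^-b')\bigr\}.\tag{9}$$

*Rule (proj).* Expression (9) dominates the forward halves of $d_\alpha(a,\kappa,a')$ and of $d_{B(u,\kappa)}(b,\lambda,b')$.

*Rule (pair).* The first two distances in (9) are those forward halves. By Lemma 3, the third is at most

$$d(b,\lambda,\beta^-B_\kappa^-b')+e(\beta).$$

The first summand is the backward half of $d_{B(u,\kappa)}(b,\lambda,b')$, and $e(\beta)\le\upsilon^\circ\cdot\ell$ by Lemma 6.

*Rule (split).* If $\ell_z=1$, then (E1) is trivial because $r\ge1$. Otherwise the sum in (9) is not truncated. Replacing the comparison by its dagger if necessary, assume that $\ell_y$ equals its forward half. By Lemma 3, $\ell_x$ exceeds its own forward half by at most $e(\alpha)$. Hence

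$$\ell_x+\ell_y\le\ell_z+\tau^\circ\cdot\ell,$$

which gives (E1). For (E0) and (E2), the entry for $z$ is either 1, in which case the bound is trivial, or the sum of the entries for $x$ and $y$.

### A.3 The remaining rules

*Scaling.* The type $qA$ is $A$ with every value $z$ of $\rho$, $d$ and $w$ replaced by $\min(qz,1)$. This function is monotone and subadditive, and it vanishes only at 0. So the axioms for kinds, spaces and links are preserved. Smallness is also preserved: the uniformity is unchanged for finite $q$ and is discrete for $q=\infty$.

Subadditivity and $\min(qz,1)\le qz$ give (scale) and (box). Rule (unbox) follows from

$$\min(y+rqz,1)\le y+r\min(qz,1),$$

which holds for $y\ge0$ and $z\in[0,1]$ whenever $r\ge1$ or $q\le1$. The type $C$ remains admissible, with grade $\infty$ in $x$.

*Constants and propositions.* A constant type has kind $1$, identity links and weight zero. For constant functions, (E1) is the assumed inequality.

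The type $\langle\phi\rangle$ has a single point, of weight $\phi\gamma$. Condition (T1) for it is (E1) for $\phi$.

Put $[A]\gamma=\inf_aw_\gamma(a)$. Taking infima in (T1), for $u$ and for $u^\dagger$, gives (E1) for $[A]$. The other conditions are trivial.

*Sets.* The kind of $I^\flat$ is the discrete category on $I$. The carrier has one point, of weight 0, over each object. There are no arrows between different elements of $I$. So a term over $\Gamma,i:I^\flat$ of grade $(\sigma,0)$ is exactly a family of terms of grade $\sigma$.

*Sums.* The carrier of $\coprod_iA$ is the disjoint union of the carriers, with distance 1 between different summands. It belongs to $\mathbf{CMet}$. Links and weights are defined on each summand, so formation and injection have the stated grades.

The eliminator is defined on each summand. Condition (E0) is inherited, and (E2) is trivial because $C$ is small. Condition (E1) is inherited for two points in the same summand. For points in different summands, $\ell_z=1$ and $r\ge1$, so the bound holds.

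This completes the proof of Theorem 7. ∎
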